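# A short proof of the Rybnikov–Porter–Suciu extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porter and Suciu, generalizing work of Rybnikov, gave a homological criterion for extending an isomorphism one step up the towers of nilpotent quotients of two groups. We prove it, integrally and mod $p$ at once, from Hopf's formula: the criterion says that the two nilpotent groups to be compared are the same quotient of one free group. We also give a short, independent proof of their application, that the nilpotent quotients of a decomposable arrangement group are combinatorially determined.

## 1. Statements

Let $p$ be $0$ or a prime. Homology has coefficients in $k=\mathbb Z/p$, so $k=\mathbb Z$ when $p=0$. For a normal subgroup $R$ of a group $G$, put $R^*=[G,R]R^p$, where $R^p$ is generated by the $p$-th powers and $R^0=1$. Define
$$\Gamma_1G=G,\qquad \Gamma_{n+1}G=(\Gamma_nG)^*,\qquad \operatorname{gr}_nG=\Gamma_nG/\Gamma_{n+1}G .$$
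This is the lower central series for $p=0$, and Stallings' mod $p$ series otherwise.

Let $X_a,X_b$ be connected CW-complexes with fundamental groups $G_a,G_b$. Fix $n\ge2$. For $c=a,b$ put
$$E_c=G_c/\Gamma_{n+1}G_c,\qquad N_c=G_c/\Gamma_nG_c,\qquad V_c=G_c/\Gamma_2G_c=H_1(X_c).$$
The projections of $G_c$ induce a map $h_c\colon X_c\to K(N_c,1)$ and the *holonomy map* $\eta_c\colon H_2(X_c)\to H_2(V_c)$. For a homomorphism $f\colon N_a\to N_b$ or $f\colon E_a\to E_b$, write $\bar f\colon V_a\to V_b$ for the induced map.

**Theorem A.** *Suppose $V_a$ and $V_b$ are free $k$-modules (automatic for $p$ prime). An isomorphism $f\colon N_a\to N_b$ lifts to an isomorphism $E_a\to E_b$ if and only if*
$$f_*(\operatorname{im}h_{a*})=\operatorname{im}h_{b*}\quad\text{in }H_2(N_b).$$

The main theorem of Porter and Suciu [PS1, Theorems 6.1, 6.2, 6.4, 6.5] follows. In their setting one is given isomorphisms $g_1\colon V_a\to V_b$ and $g_2\colon H_2(X_a)\to H_2(X_b)$. Say that $f$ *extends* $g_2$ if $\bar f_*\eta_a=\eta_bg_2$. Call $(g_1,g_2)$ *compatible* if $g_{1*}\eta_a=\eta_bg_2$.

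**Theorem B** (Porter–Suciu). *Suppose that $n\ge3$, that each $V_c$ is a finitely generated free $k$-module, and that each $\eta_c$ is injective. Then there are split exact sequences*
$$0\to\operatorname{gr}_nG_c\to H_2(N_c)\xrightarrow{\ \pi_c\ }H_2(X_c)\to0,\tag{1}$$
*and the following hold.*

**(i)** *An isomorphism $f\colon N_a\to N_b$ lifts to an isomorphism $E_a\to E_b$ extending $g_2$ if and only if*
$$f_*h_{a*}=h_{b*}g_2.\tag{2}$$

**(ii)** *Let $\ell_b\colon X_b\to K(N,1)$ induce an isomorphism $N_b\to N$, and let $\sigma\colon H_2(N)\cong H_2(N_b)\to\operatorname{gr}_nG_b$ be any left splitting of (1). There is an isomorphism $E_a\to E_b$ extending $g_2$ if and only if some $\ell_a\colon X_a\to K(N,1)$ induces an isomorphism $N_a\to N$ and satisfies*
$$\ell_{a*}=\ell_{b*}g_2,\qquad \sigma\ell_{a*}=\sigma\ell_{b*}g_2.\tag{3}$$

**(iii)** *Let $(g_1,g_2)$ be compatible. Let $f_n\colon N_a\to N_b$ be any isomorphism inducing $g_1$, let $g_\sharp\colon\operatorname{gr}_nG_a\to\operatorname{gr}_nG_b$ be the restriction of $f_{n*}$, and let $\sigma_a$ be any left splitting of (1) for $c=a$. Then $g_1$ is induced by an isomorphism $E_a\to E_b$ if and only if there are liftings $\ell_c\colon X_c\to K(N_c,1)$ of the maps $X_c\to K(V_c,1)$, and a left splitting $\sigma_b$, such that*
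$$f_{n*}\ell_{a*}=\ell_{b*}g_2,\qquad g_\sharp\sigma_a=\sigma_bf_{n*},\qquad g_\sharp\sigma_a\ell_{a*}=\sigma_b\ell_{b*}g_2.\tag{4}$$

Equations (3) and (4) express the commutativity of the diagrams in [PS1, Theorems 6.2, 6.5] and [PS1, Theorems 6.1, 6.4] respectively. The remarks in §3 match our hypotheses with the printed ones, which need a small repair in two places.

### Previous work

- Rybnikov [R] treated $p=0$, $n=3$, using extension classes with twisted coefficients.
- Porter and Suciu [PS1] treated all $n$ and $p$. They obtain (1) from the Serre spectral sequence, parametrize its splittings, and compute the $k$-invariants of the Postnikov tower in terms of a splitting.
- In 2026 they gave a criterion with no injectivity hypothesis, using $1$-minimal models of binomial $\cup_1$-algebras [PS2, §1.2 and §8]. Its mod $p$ case follows from Theorem A by duality, since two maps into $K(N,1)$ have the same kernel on $H^2$ exactly when they have the same image on $H_2$. Its integral case concerns the torsion-free lower central series, which we do not consider.

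### What is new

The contribution is the proof. It uses no spectral sequence computation, $k$-invariant, classification of extensions or minimal model. It also shows that the splittings in Theorem B impose no condition, and that the lifting criterion needs neither injectivity nor finite generation.

The device of viewing central extensions of $F/S$ as quotients of $F/S^*$ is classical and goes back to Schur and Hopf. For finite $p$-groups it is the "allowable subgroup" principle of Newman and O'Brien [O]. We prove what we need of it directly.

In §4 we reprove the application to decomposable arrangements [PS1, Theorem 8.8] by giving an explicit formula for the whole nilpotent tower. No result of [PS1] or [PS2] is used in any proof.

## 2. Proof of Theorem A

We use two textbook facts. First, $H_2(X)\to H_2(\pi_1X)$ is onto, because a $K(\pi_1X,1)$ is obtained from $X$ by attaching cells of dimension at least $3$. Second, we use **Hopf's formula** ([H]; for $p$ prime, apply [S, Theorem 2.1] to a free group). If $F$ is free and $R$ is normal in $F$, then
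$$H_2(F/R)=(R\cap\Gamma_2F)/R^*.$$
For normal subgroups $R\subseteq S$, the map $H_2(F/R)\to H_2(F/S)$ is induced by inclusion.

**Lemma 1.** *Let $E$ be a group with $\Gamma_mE=1$ for some $m$. A subgroup $U$ with $U\,\Gamma_2E=E$ equals $E$.*

*Proof.* Suppose $E=U\,\Gamma_jE$ with $j\ge2$. Modulo $\Gamma_{j+1}E$, the elements of $\Gamma_jE$ are central and have trivial $p$-th power. So every commutator and every $p$-th power in $E$ lies in $U\,\Gamma_{j+1}E$. Hence $E=U\,\Gamma_2E=U\,\Gamma_{j+1}E$, and we conclude by induction. ∎

**Lemma 2.** *The groups $H_2(X_c)$ and $H_2(E_c)$ have the same image in $H_2(N_c)$.*

*Proof.* We may replace $H_2(X_c)$ by $H_2(G_c)$. Write $G_c=F/R$ with $F$ free, and put $\Gamma_j=\Gamma_jF$. Then $N_c=F/R\Gamma_n$ and $E_c=F/R\Gamma_{n+1}$. By Hopf's formula, the two images are represented modulo $(R\Gamma_n)^*$ by
$$R\cap\Gamma_2\qquad\text{and}\qquad R\Gamma_{n+1}\cap\Gamma_2=(R\cap\Gamma_2)\Gamma_{n+1}.$$
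They agree because $\Gamma_{n+1}\subseteq(R\Gamma_n)^*$. ∎

*Proof of Theorem A.* By Lemma 2, the condition says that $f_*$ carries the image of $H_2(E_a)$ onto the image of $H_2(E_b)$. By functoriality, this holds if $f$ lifts.

Conversely, assume the condition. Lift a basis of $V_a$ to $E_a$. This gives a free group $F$ and a homomorphism $\varphi_a\colon F\to E_a$ inducing an isomorphism $F/\Gamma_2F\to V_a$. Since $F$ is free, the composite
$$F\xrightarrow{\ \varphi_a\ }E_a\to N_a\xrightarrow{\ f\ }N_b$$
lifts to a homomorphism $\varphi_b\colon F\to E_b$. Each $\varphi_c$ is onto modulo $\Gamma_2E_c$, and hence onto by Lemma 1.

Let $R_c=\ker\varphi_c$, and let $S$ be the common kernel of $F\to N_a$ and $F\to N_b$. Then
$$S^*\subseteq R_c\subseteq S\subseteq\Gamma_2F .$$
The first inclusion holds because $S/R_c=\operatorname{gr}_nG_c$ is central in $E_c$ and killed by $p$. The last holds because $\Gamma_2F$ is the kernel of $F\to N_a\to V_a$.

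Identify both $N_a$ and $N_b$ with $F/S$, so that $f$ becomes the identity. By Hopf's formula, $H_2(F/S)=S/S^*$, and the image of $H_2(E_c)=R_c/R_c^*$ in it is $R_c/S^*$. The condition therefore says that $R_a=R_b$. Thus
$$E_a\cong F/R_a=F/R_b\cong E_b,$$
and this isomorphism lifts $f$. ∎

## 3. Proof of Theorem B

**The sequence (1).** Consider the maps
$$H_2(X_c)\to H_2(N_c)\to H_2(G_c/\Gamma_3G_c)\to H_2(V_c).$$
By Lemma 2 with $n=2$, the first and third groups have the same image in the last. So the second has that image too. Let $\pi_c$ be the map $H_2(N_c)\to\operatorname{im}\eta_c$ followed by $\eta_c^{-1}$. Then $\pi_ch_{c*}=\mathrm{id}$. Presenting $E_c=F/R_c$ and $N_c=F/S$ on a lifted basis of $V_c$, as in §2, we get
$$\ker\pi_c\cong\operatorname{coker}h_{c*}=S/R_c=\operatorname{gr}_nG_c .$$

**(i)** If (2) holds, then $f$ lifts by Theorem A. Projecting (2) to $H_2(V_b)$ gives $\bar f_*\eta_a=\eta_bg_2$, so the lift extends $g_2$.

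Conversely, suppose $f$ lifts and extends $g_2$, and let $x\in H_2(X_a)$. By Theorem A, $f_*h_{a*}x=h_{b*}y$ for some $y$. Projecting to $H_2(V_b)$ gives $\eta_bg_2x=\eta_by$. Hence $y=g_2x$.

**(ii)** Based homotopy classes of maps $X_c\to K(N,1)$ correspond to homomorphisms $G_c\to N$. So the maps $\ell_c$ in question are the composites $\alpha_ch_c$, where $\alpha_c\colon N_c\to N$ is an isomorphism. The first equation of (3) is (2) for $f=\alpha_b^{-1}\alpha_a$, and it implies the second. As $\alpha_a$ varies, $f$ runs through all isomorphisms $N_a\to N_b$. Now apply (i).

**(iii)** Since $\ker\pi_c$ is the kernel of $H_2(N_c)\to H_2(V_c)$, the map $f_{n*}$ does restrict to an isomorphism $g_\sharp$. The second equation of (4) merely defines the left splitting $\sigma_b=g_\sharp\sigma_af_{n*}^{-1}$. The third follows from the first two. So only the first is a condition.

Up to homotopy, the liftings are the maps $\ell_c=\alpha_ch_c$, where $\alpha_c$ is an endomorphism of $N_c$ inducing the identity on $V_c$. By Lemma 1, $N_c$ is finitely generated and $\alpha_c$ is onto. A surjective endomorphism of a finitely generated nilpotent group is bijective, so $\alpha_c$ is an automorphism.

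The first equation of (4) is now (2) for $f=\alpha_b^{-1}f_n\alpha_a$. As the $\alpha_c$ vary, $f$ runs through all isomorphisms inducing $g_1$. By compatibility these all extend $g_2$. Now apply (i). ∎

### Comparison with the printed statements

**Remark 1 (compatibility).** In [PS1], $(g_1,g_2)$ is dual to an isomorphism $g$ of the cohomology algebras in degrees at most $2$. The modules $H_1(X_c)$ and $H_2(X_c)\subseteq H_2(V_c)$ are finitely generated and free. So compatibility says that $g$ commutes with the maps $H^2(V_c)\to H^2(X_c)$.

For $p=0$ and $p=2$, the module $H^2(V_c)$ is spanned by products of degree-one classes, so compatibility is automatic. For odd $p$ it is spanned by products and Bocksteins, so $g$ must also commute with the Bockstein $H^1\to H^2$.

This last condition is not listed in [PS1, Theorem 6.4], but it is needed. Take $X_a=X_b=K(\mathbb Z/p,1)$ with $p$ odd, $g_1=1$ and $g_2=-1$. Then $g$ is an algebra isomorphism and $g_1$ lifts, yet (4) fails. Assuming compatibility loses nothing, because the first equation of (4) implies it on projecting to $H_2(V_b)$.

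**Remark 2 (what is extended).** In [PS1, §1.3], "extending" is defined by the square (2). By (i), an isomorphism $E_a\to E_b$ extends $g_2$ in our sense exactly when its reduction $N_a\to N_b$ makes that square commute.

In [PS1, Theorem 6.2], an isomorphism $f_n$ inducing $g_1$ is fixed in advance and is to be lifted. One must then tie $\ell_a$ to $f_n$ by requiring $\alpha_a=\alpha_bf_n$, and the statement becomes (i). Without such a link, the choice $X_a=X_b$, $g=\mathrm{id}$, $\ell_a=\ell_b$ would show that every automorphism inducing the identity on $H_1$ lifts.

That is false for $p=0$, $n=3$ and $X=T^2\vee S^1$, where $G=\langle x,y,z\mid[x,y]\rangle$. A lift of the automorphism $x\mapsto x[y,z]$, $y\mapsto y$, $z\mapsto z$ of $G/\Gamma_3G$ would force $[x[y,z],y]\in\Gamma_4G$. Killing $x$ would then put $[[y,z],y]$ in $\Gamma_4$ of the free group on $y,z$, which is impossible.

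## 4. Decomposable arrangements

In this section $p=0$. Let $\mathcal A$ be a finite set of linear hyperplanes in $\mathbb C^d$, and let $G$ be the fundamental group of the complement. Identify each rank-two flat $Y$ with the set of hyperplanes containing it. Any two distinct hyperplanes belong to exactly one such $Y$.

The *holonomy Lie algebra* $\mathfrak h(\mathcal A)$ is the graded Lie algebra over $\mathbb Z$ with degree-one generators $x_i$ $(i\in\mathcal A)$ and relations
$$\Big[x_i,\sum_{j\in Y}x_j\Big]=0\qquad\text{for all }Y\text{ and all }i\in Y.\tag{5}$$
Killing the generators outside $Y$ defines a map $r_Y\colon\mathfrak h(\mathcal A)\to\mathfrak h(Y)$. Let $r=(r_Y)\colon\mathfrak h(\mathcal A)\to\bigoplus_Y\mathfrak h(Y)$. The arrangement is *decomposable* if $r$ is bijective in degree $3$.

We use the following standard facts, valid for every arrangement (see [OT, Chapter 5] and [R, §2]).

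* **(F1)** The abelianization of $G$ is $\mathbb Z^{\mathcal A}$, with the meridians $x_i$ as basis. The relations (5) hold in the graded Lie algebra $\operatorname{gr}G$. Hence there is a surjection $\mathfrak h(\mathcal A)\to\operatorname{gr}G$.
* **(F2)** Let $G_Y$ be the group of the subarrangement $Y=\{1,\dots,m\}$. Inclusion of complements gives a map $G\to G_Y$, which abelianizes to the coordinate projection $v\mapsto v|_Y$. The complement of $Y$ is $(\mathbb C\setminus\{m-1\text{ points}\})\times\mathbb C^*\times\mathbb C^{d-2}$. Thus $G_Y=F_{m-1}\times\mathbb Z$, where the free generators have classes $x_1,\dots,x_{m-1}$ and the central generator has class $x_1+\dots+x_m$.

By (F2), the group $G_Y$ together with its map to $\mathbb Z^Y$ depends, up to isomorphism, only on the set $Y$. Moreover $\mathfrak h(Y)\to\operatorname{gr}G_Y$ is an isomorphism, by the Magnus–Witt theorem that $\operatorname{gr}F_{m-1}$ is the free Lie algebra on $m-1$ generators [MKS, Chapter 5].

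For $n\ge2$ define
$$P_n=\Big\{(v,(g_Y))\in\mathbb Z^{\mathcal A}\times\prod_YG_Y/\Gamma_nG_Y\ :\ g_Y\text{ has class }v|_Y\text{ for every }Y\Big\}.$$
The tower of groups $P_n$ depends only on the set $\mathcal A$ and its subsets $Y$, that is, on the truncated intersection lattice $L_{\le2}(\mathcal A)$.

**Theorem C.** *If $\mathcal A$ is decomposable, the natural map $G/\Gamma_nG\to P_n$ is an isomorphism for every $n\ge2$. Hence decomposable arrangements with isomorphic $L_{\le2}$ have isomorphic nilpotent quotients, by isomorphisms commuting with the tower maps.*

The map $G\to\prod_YG_Y$ was studied by Cohen, Falk and Randell. For decomposable arrangements they relate its kernel to $\bigcap_n\Gamma_nG$ [CFR, §4.5], and Theorem C is in the same spirit. The next lemma is due to Papadima and Suciu [PaS]; see also Löfwall [L]. We claim no novelty for it, and prove it to keep the argument complete.

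**Lemma 3.** *If $\mathcal A$ is decomposable, then $r$ is bijective in every degree $m\ge2$.*

*Proof.* Let $\iota_Y\colon\mathfrak h(Y)\to\mathfrak h(\mathcal A)$ send $x_i$ to $x_i$, and let $L^Y$ be its image. Then $r_Y\iota_Y=\mathrm{id}$. For $Z\ne Y$ we have $|Y\cap Z|\le1$, so $r_Z\iota_Y$ vanishes in degrees at least $2$. In those degrees $\sum_Y\iota_Y$ is therefore a right inverse of $r$, and it suffices to show that $\mathfrak h_m(\mathcal A)=\sum_YL^Y_m$.

This is clear for $m=2$. It follows for all $m$ by induction once we know that
$$[x_i,L^Y_m]=0\qquad\text{for all }i\notin Y\text{ and }m\ge2.\tag{6}$$

For $m=2$, every $r_Z$ kills $[x_i,L_2^Y]$: it kills $x_i$ if $Z=Y$, and $L_2^Y$ otherwise. So (6) holds for $m=2$ by decomposability.

Assume (6) for $m$. The group $L^Y_{m+1}$ is spanned by brackets $[x_j,u]$ with $j\in Y$ and $u\in L^Y_m$. Let $i\notin Y$, and let $Z$ be the flat containing $i$ and $j$. Since $[x_i,u]=0$, the Jacobi identity and (5) give
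$$[x_i,[x_j,u]]=[[x_i,x_j],u]=-\sum_{l\in Z\setminus\{j\}}[[x_i,x_l],u].$$
As $Z\cap Y=\{j\}$, both $i$ and $l$ lie outside $Y$. So $x_i$ and $x_l$ commute with $u$, and every term vanishes. ∎

*Proof of Theorem C.* For $n\ge2$, the composite
$$\mathfrak h_n(\mathcal A)\twoheadrightarrow\operatorname{gr}_nG\to\bigoplus_Y\operatorname{gr}_nG_Y=\bigoplus_Y\mathfrak h_n(Y)$$
is $r$, which is bijective by Lemma 3. So the second arrow is bijective. That arrow is the map between the kernels of the surjections $G/\Gamma_{n+1}G\to G/\Gamma_nG$ and $P_{n+1}\to P_n$. Since $G/\Gamma_2G=\mathbb Z^{\mathcal A}=P_2$, the theorem follows by induction and the five lemma. ∎
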